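\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Two-convex embedded tori without mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buzano, Haslhofer and Hershkovits used mean curvature flow with surgery to show that two-convex embedded tori $S^{n-1}\times S^1\subset\R^{n+1}$ form a path-connected space if $n\geq 3$, and are classified up to two-convex isotopy by their knot class if $n=2$. We give a short, self-contained and elementary proof. The flow is replaced by the sublevel sets of a Morse function. A single explicit formula, which adds a logarithmic pole to a defining function, serves to attach thin handles, to cross critical levels and to cancel handles.
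\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the theorem of Buzano--Haslhofer--Hershkovits \cite{BHH2} on the path components of the moduli space
\begin{equation}
\M_n=\mathrm{Emb}^{2\text{-conv}}(S^{n-1}\times S^1,\R^{n+1})/\mathrm{Diff}(S^{n-1}\times S^1),\qquad n\geq 2,
\end{equation}
with its smooth topology. An embedding is \emph{$2$-convex} if its principal curvatures $\lambda_1\leq\ldots\leq\lambda_n$ satisfy $\lambda_1+\lambda_2>0$ everywhere. For $n=2$ this means that the mean curvature is positive.

\begin{theorem}[Buzano--Haslhofer--Hershkovits]\label{thm_main}
For $n\geq 3$ the space $\M_n$ is path-connected. For $n=2$ every element of $\M_2$ bounds a solid torus, and the knot class of this solid torus induces a bijection from $\pi_0(\M_2)$ onto the set of unoriented knot classes in $\R^3$.
\end{theorem}

The proof in \cite{BHH2} rests on two substantial inputs. The first is mean curvature flow with surgery, together with its canonical neighborhood theorem \cite{HK}. The second is the machinery of \cite{BHH1}, which consists of a $2$-convex gluing map and of separate isotopies for surgery necks, discarded components and trees of small balls. The extension to other ambient three-manifolds by Buzano--Maillot \cite{BM} takes the same route, and we know of no earlier proof that avoids the flow. The proof below uses neither input. It needs only calculus and textbook differential topology.

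Here is an outline. Given a $2$-convex domain $\{f\leq 0\}$ and a curve $\gamma$ crossing its boundary orthogonally, consider
\begin{equation}\label{eq_intro}
\{f+\eps\log r\leq 0\},
\end{equation}
where $r$ is a truncation of the distance to $\gamma$. This is the given domain with a thin tube around $\gamma$ attached. Our main computation, Theorem \ref{thm_glue}, shows that \eqref{eq_intro} is smooth and $2$-convex for small $\eps$. This remains true if the level $\{f=0\}$ contains critical points, provided that they lie on $\gamma$ and have a rotationally symmetric form. Thus $\{f\leq 0\}$ can change its topology while \eqref{eq_intro} moves by a $2$-convex isotopy.

We apply this three times. First, up to a small perturbation, a $2$-convex domain is a sublevel set of a Morse function with $2$-convex levels and critical points of index $0$ and $1$. Lowering the level deforms it to a collection of round balls (marbles) joined by thin tubes (strings). Second, an explicit quartic polynomial merges two marbles joined by a string. For a torus, this eventually leaves one marble and one string. Third, the functions $|x|^2-t$ make the last marble disappear, which leaves a thin tube around a closed curve.

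Several of these ideas have precedents. Marbles and strings, and the plan of reducing a torus to a thin tube, come from \cite{BHH1,BHH2}. Morse theory for $p$-convex domains goes back to Sha \cite{Sha1} and Wu \cite{Wu}. The function in Step 1 of Section \ref{sec_marble} is a standard $2$-plurisubharmonic defining function, see Harvey--Lawson \cite{HL} and Forstneri\v{c} \cite{F}. Handle attachment preserving mean convexity and $p$-convexity is due to Lawson--Michelsohn \cite{LM} and Sha \cite{Sha2}. Shrinking a domain along the levels of a Morse function while keeping thin handles imitates the treatment of pseudoconvex domains by Eliashberg \cite{E} and Cieliebak--Eliashberg \cite{CE}, see also \cite{FK}. Logarithmic poles along subvarieties are also a familiar tool in complex analysis, see e.g.~\cite{D}. What we add is the observation that \eqref{eq_intro} preserves $2$-convexity in families and across critical levels, and that this suffices for Theorem \ref{thm_main}.

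\section{Preliminaries}\label{sec_prelim}

In this section we fix terminology and check that the knot class is well defined. We use freely Sard's theorem, the isotopy extension theorem, and the handle decomposition associated with a Morse function, see \cite{Hirsch,Milnor}. We also need two classical facts about curves: any two embedded circles in $\R^m$, $m\geq4$, are isotopic, and homotopic essential simple closed curves on $S^1\times S^1$ are isotopic.

\begin{definition}[Knot class]
Let $K\subset\R^3$ be the image of a smooth embedding $\varphi:D^2\times S^1\to\R^3$. The \emph{knot class} of $K$ is the isotopy class of the unoriented curve $\varphi(\{1\}\times S^1)$, or equivalently of the core $\varphi(\{0\}\times S^1)$.
\end{definition}

\begin{lemma}\label{lemma_knot}
The knot class does not depend on $\varphi$, and it is locally constant in the smooth topology.
\end{lemma}

\begin{proof}
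If $\psi$ is another parametrization, then $\psi(\{1\}\times S^1)$ is a simple closed curve on $\partial K$ that generates $H_1(K)$. Up to orientation it is therefore homotopic, and hence isotopic, in $\partial K$ to $\theta\mapsto\varphi(e^{im\theta},e^{i\theta})$ for some $m\in\mathbb Z$. The curves $\theta\mapsto\varphi(se^{im\theta},e^{i\theta})$, $s\in[0,1]$, join the latter to the core of $\varphi$. The second assertion follows since nearby embedded tori are ambient isotopic.
\end{proof}

A \emph{domain} is a smooth compact $(n+1)$-dimensional submanifold of $\R^{n+1}$ with boundary. A \emph{curve} is a smooth compact one-dimensional submanifold, possibly with boundary. Both may be disconnected or empty. A domain is \emph{$2$-convex} if its boundary is, with the sign convention that balls are $2$-convex. A \emph{$2$-convex isotopy} is a smooth family of $2$-convex domains, and $[K]$ denotes the class of $K$ up to $2$-convex isotopy. By \emph{Euclidean coordinates} we mean coordinates $x=(y,z)\in\R^n\times\R$ obtained from the standard ones by an isometry.

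For a function $f$ and a $2$-plane $P$, let $\Delta_Pf$ be the trace of the Hessian $\nabla^2f$ restricted to $P$. Its minimum over all $P$ is the sum of the two smallest eigenvalues of $\nabla^2f$.

\begin{definition}
A smooth function $f$ is \emph{level $2$-convex} at $x$ if $\Delta_Pf(x)>0$ for every $2$-plane $P\perp\nabla f(x)$. At a critical point this is a condition on all $2$-planes.
\end{definition}

A \emph{defining function} of a domain $K$ is a smooth function $f:\R^{n+1}\to\R$ with regular value $0$ and $K=\{f\leq0\}$. The second fundamental form of $\partial K$ is the restriction of $\nabla^2f/|\nabla f|$. Hence $K$ is $2$-convex if and only if $f$ is level $2$-convex along $\partial K$.

\section{Attaching strings by a logarithmic pole}\label{sec_glue}

The aim of this section is to prove the gluing theorem and to derive three rules for working with it.

\begin{definition}[Admissible family]\label{def_adm}
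Let $(f_t,\gamma_t)$, with $t$ in a compact interval $I$, be a smooth family of functions on $\R^{n+1}$ and curves, such that $f_t<0$ on $\partial\gamma_t$ and $f_t>0$ outside a fixed compact set. The family is \emph{admissible} if, whenever $f_{t_0}(p)=0$, the function $f_{t_0}$ is level $2$-convex at $p$ and one of the following holds.
\begin{enumerate}[(a)]
\item $\nabla f_{t_0}(p)\neq0$, and if $p\in\gamma_{t_0}$ then this vector is tangent to $\gamma_{t_0}$.
\item $p\in\gamma_{t_0}$, and there are Euclidean coordinates such that, in a neighborhood of $p$ and for all $t$ near $t_0$, the curve $\gamma_t$ is the $z$-axis and $f_t=A_t|y|^2+h_t(z)$ with a constant $A_t>0$.
\end{enumerate}
\end{definition}

In either case $\nabla f_t$ is tangent to $\gamma_t$ at each zero of $f_t$ on $\gamma_t$.

Fix a smooth nondecreasing function $\phi:[0,\infty)\to[0,1]$ with $\phi(s)=s$ for $s\leq\frac12$ and $\phi(s)=1$ for $s\geq1$. For $\eps,\delta>0$ we set
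\begin{equation}\label{eq_G}
\G_{\eps,\delta}(f,\gamma)=\{f+\eps\log r_\gamma\leq0\},\qquad r_\gamma=\phi\big(\dist(\cdot,\gamma)/\delta\big),
\end{equation}
where $\log0=-\infty$ and $r_\emptyset=1$. As $\eps\searrow0$, these sets decrease to $\{f\leq0\}\cup\gamma$.

\begin{theorem}[Gluing]\label{thm_glue}
Let $(f_t,\gamma_t)_{t\in I}$ be admissible. Let $\delta_1>0$ be so small that, for all $t$, the normal injectivity radius of $\gamma_t$ exceeds $2\delta_1$ and $f_t<0$ within distance $2\delta_1$ of $\partial\gamma_t$. Then for every $\delta_0\in(0,\delta_1]$ there is an $\eps_0>0$ such that
\[
\G_{\eps,\delta}(f_t,\gamma_t),\qquad (t,\eps,\delta)\in I\times(0,\eps_0]\times[\delta_0,\delta_1],
\]
is a smooth family of $2$-convex domains.
\end{theorem}

The model to keep in mind is $f=z$ with $\gamma$ the $z$-axis. Near the axis, \eqref{eq_G} is then the horn $|y|\leq u(z)=\delta e^{-z/\eps}$. It is $2$-convex because $uu''=u'^2<1+u'^2$.

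\begin{proof}
Write $f=f_t$, $d=\dist(\cdot,\gamma_t)$ and $F=f+\eps\log r_{\gamma_t}$. The sets $\{F\leq0\}$ lie in a fixed compact set. At a zero of $F$ we have $f\geq0$ and $d>0$. So, by the choice of $\delta_1$, the function $F$ is smooth near its zeros, jointly in $x$ and the parameters. It thus suffices to show that for small $\eps$, at every zero $x$ of $F$ and for every $2$-plane $P\perp\nabla F(x)$,
\begin{equation}\label{eq_goal}
\nabla F(x)\neq0\qquad\text{and}\qquad\Delta_PF(x)>0.
\end{equation}
Suppose that this fails along a sequence of data $(t,\eps,\delta,x,P)$ with $\eps\to0$. We suppress the index, and denote by $c,C$ positive constants independent of it. Passing to a subsequence, we can assume that $t\to t_0$, $x\to p$, $P\to P_0$, and that $d(x)/\eps$ converges in $[0,\infty]$. We obtain a contradiction by proving \eqref{eq_goal} far out in the sequence.

\smallskip
\emph{Case 1: $p\notin\gamma_{t_0}$.} Then $F\to f_{t_0}$ in $C^2$ near $p$. Hence $f_{t_0}(p)=0$ and $P_0\perp\nabla f_{t_0}(p)$. Admissibility gives $\nabla f_{t_0}(p)\neq0$ and $\Delta_{P_0}f_{t_0}(p)>0$, and \eqref{eq_goal} follows.

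\smallskip
From now on $p\in\gamma_{t_0}$, and all quantities are evaluated at $x$ unless stated otherwise. Then $d\to0$, and $r_{\gamma_t}=d/\delta$ near $x$. Let $\pi(x)$ be the nearest point on $\gamma_t$, let $e$ and $\kappa$ be the unit tangent and the curvature vector there, and let $\omega=(x-\pi(x))/d$. The vectors $e,\omega$ are orthonormal. From $\nabla(d^2/2)=x-\pi(x)$ and $D\pi=(1-d\langle\kappa,\omega\rangle)^{-1}e\otimes e$ we get
\begin{equation}\label{eq_der}
\nabla F=\nabla f+\frac{\eps}{d}\,\omega,\qquad
d^2\,\nabla^2\log d=\mathrm{Id}-2\,\omega\otimes\omega-\frac{e\otimes e}{1-d\langle\kappa,\omega\rangle}.
\end{equation}
Let $v^P$ denote the orthogonal projection of a vector $v$ to $P$. Since $P\perp\nabla F$ and $d\to0$,
\begin{equation}\label{eq_key}
(\nabla f)^P=-\frac{\eps}{d}\,\omega^P,\qquad
\Delta_PF\geq\Delta_Pf+\frac{\eps}{d^2}\Big(2-2|\omega^P|^2-\tfrac32|e^P|^2\Big).
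\end{equation}

\emph{Case 2: $d/\eps\to0$.} Then $|\nabla F|\to\infty$ by \eqref{eq_der}, and $\omega^P\to0$ by \eqref{eq_key}. Hence the bracket in \eqref{eq_key} is eventually at least $\frac14$. As $\eps/d^2\to\infty$, we get $\Delta_PF\to\infty$.

\smallskip
\emph{Case 3: $d\geq c\eps$.} The equation $F=0$ gives
\begin{equation}\label{eq_small}
0\leq f=\eps\log(\delta/d)\leq C\eps|\log\eps|.
\end{equation}
In particular $f_{t_0}(p)=0$, so (a) or (b) holds at $p$. Let $v^\perp$ denote the component of $v$ orthogonal to both $e$ and $\omega$, and note that $(\nabla F)^\perp=(\nabla f)^\perp$. We claim that $\nabla F\neq0$, and that $\nu=\nabla F/|\nabla F|$ satisfies
\begin{equation}\label{eq_normal}
|\nu^\perp|\leq Cd\,|\log\eps|.
\end{equation}
If (b) holds, then $\langle\nabla F,\omega\rangle=2A_td+\eps/d>0$ and $(\nabla f)^\perp=0$, so the claim is clear. If (a) holds, then $|\nabla F|\geq|\langle\nabla f,e\rangle|\geq c$. Moreover, the derivative of $f$ along $\gamma_t$ is bounded away from zero near $p$, so $f$ has a zero $q\in\gamma_t$ with
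\[
|q-\pi(x)|\leq C|f(\pi(x))|\leq C(f+d).
\]
As $\nabla f(q)$ is tangent to $\gamma_t$ at $q$, it follows that $|(\nabla f)^\perp|\leq C(f+d)$. Together with \eqref{eq_small} and $\eps\leq Cd$, this proves \eqref{eq_normal}.

Since $P\perp\nu$, we have
\[
|e^P|^2+|\omega^P|^2\leq 2-\langle e,\nu\rangle^2-\langle\omega,\nu\rangle^2=1+|\nu^\perp|^2.
\]
Inserting this and \eqref{eq_normal} into \eqref{eq_key} yields
\begin{equation}
\Delta_PF\geq\Delta_Pf+\frac{\eps}{2d^2}|e^P|^2-C\eps|\log\eps|^2.
\end{equation}
On the right, the first term is bounded, the second is nonnegative, and the third tends to zero. If $P_0\perp\nabla f_{t_0}(p)$, the first term has a positive limit by level $2$-convexity. Otherwise $|(\nabla f)^P|\geq c$, so $\eps/d\geq c$ by \eqref{eq_key}. Then also $|e^P|\geq c$, because $\nabla f_{t_0}(p)$ is tangent to $\gamma_{t_0}$. As $d\to0$, the second term tends to infinity. Either way \eqref{eq_goal} holds.
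\end{proof}

For an admissible pair $(f,\gamma)$, that is, a constant admissible family, let $[f,\gamma]$ be the class of $\G_{\eps,\delta}(f,\gamma)$, where first $\delta$ and then $\eps$ is chosen small. By Theorem \ref{thm_glue} this class is well defined, and
\begin{equation}\label{eq_inv}
[f_t,\gamma_t]\ \text{ is constant along every admissible family.}
\end{equation}

\begin{definition}[Configurations and strings]
A \emph{configuration} $(D,\gamma)$ consists of a $2$-convex domain $D$ and a curve $\gamma$ transverse to $\partial D$ with $\partial\gamma\subset\Int D$. The points of $\gamma\cap\partial D$ are its \emph{feet}. A \emph{string} is a component of $\gamma$ that is an arc with exactly two feet.
\end{definition}

If $\gamma$ is orthogonal to $\partial D$ at its feet, we put $[D,\gamma]=[f,\gamma]$ for a defining function $f$ of $D$. By \eqref{eq_inv} and linear interpolation, the choice of $f$ does not matter.

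In general we first bend $\gamma$, as follows. In a thin normal collar $\partial D\times[-\eta,\eta]$, the curve $\gamma$ is a disjoint union of graphs $s\mapsto(u_i(s),s)$. We replace each $u_i$ by $u_i\circ\beta$, where $\beta$ is a smooth map of $[-\eta,\eta]$ to itself that vanishes near $0$ and is the identity near $\pm\eta$. The result is an embedded curve orthogonal to $\partial D$, and we use it to define $[D,\gamma]$. Any two choices of $\beta$ can be interpolated linearly, so they give the same class. If $\gamma$ was already orthogonal, interpolating between $\beta$ and the identity preserves orthogonality, so the two definitions agree.

\begin{proposition}[Rules for configurations]\label{prop_rules}\hfill
\begin{enumerate}[(1)]
\item The class $[D_t,\gamma_t]$ is constant along every smooth family of configurations.
\item If $(D,\gamma)$ and $(D,\gamma')$ are configurations, and $\gamma$ and $\gamma'$ agree outside a compact subset of $\Int D$, then $[D,\gamma]=[D,\gamma']$. In particular, $[D,\gamma]=[D]$ if $\gamma\subset\Int D$.
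\item Let $(D,\sigma\sqcup\tau)$ be a configuration in which $\tau$ consists of $\ell$ strings. If $[D,\sigma]=[D']$, then $[D,\sigma\sqcup\tau]=[D',\tau']$ for some $\tau'$ consisting of $\ell$ strings.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), use the same $\eta$ and $\beta$ for all $t$, choose defining functions depending smoothly on $t$, and apply \eqref{eq_inv}. For (2), take $\eta$ and $\delta$ small. Then the two sets \eqref{eq_G} agree outside $D$, and both contain $D$.

For (3), we can assume that the curves are orthogonal to $\partial D$. Let $f$ be a defining function of $D$, and fix $\delta$ small enough for Theorem \ref{thm_glue} and such that the closed $2\delta$-neighborhoods of $\sigma$ and $\tau$ are disjoint. Near any given point, the set
\[
L_{\eps,\eps'}=\{f+\eps\log r_\sigma+\eps'\log r_\tau\leq0\}
\]
coincides with $\G_{\eps,\delta}(f,\sigma)$ or with $\G_{\eps',\delta}(f,\tau)$. Hence for small $\eps,\eps'$ these sets form a smooth family of $2$-convex domains. Taking $\eps=\eps'$ shows that their class is $[D,\sigma\sqcup\tau]$.

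Now fix $\eps$ and put $L=\G_{\eps,\delta}(f,\sigma)$. Since $L$ coincides with $D$ away from the $\delta$-neighborhood of $\sigma$, it has a defining function $\tilde f$ that equals $f$ on the $2\delta$-neighborhood of $\tau$. Then $L_{\eps,\eps'}=\G_{\eps',\delta}(\tilde f,\tau)$, and taking $\eps'$ small gives $[D,\sigma\sqcup\tau]=[L,\tau]$. By assumption there is a $2$-convex isotopy from $L$ to $D'$. Extend it to an ambient isotopy, let this carry $\tau$ along, and apply (1).
\end{proof}

\begin{remark}\label{rem_feet}
By (1), we can move the feet by any isotopy of $\partial D$ without changing $[D,\gamma]$. We can also make $\gamma$ agree, near each foot, with any prescribed curve crossing $\partial D$ transversally at that foot. To do so, write both curves as graphs over the normal line and interpolate in a small neighborhood, using a cutoff function.
\end{remark}

\section{From $2$-convex domains to marble graphs}\label{sec_marble}

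We use the following variant of a notion from \cite{BHH2}.

\begin{definition}[Marble graph]
A \emph{marble graph} is a configuration $(D,\gamma)$ in which every component of $D$ is a round ball, called a \emph{marble}, and every component of $\gamma$ is a string.
\end{definition}

\begin{theorem}\label{thm_marble}
For every nonempty $2$-convex domain $K$ there is a marble graph $(D,\gamma)$, with $k$ marbles and $\ell$ strings, such that $[K]=[D,\gamma]$ and $K$ has a handle decomposition consisting of $k$ handles of index $0$ and $\ell$ handles of index $1$.
\end{theorem}

\begin{proof}
We construct a Morse function, standardize its critical points, and then lower the level.

\subsection*{Step 1: A Morse function}
Let $f$ be a defining function of $K$ and put $u=e^{\Lambda f}-1$. Then
\[
\Delta_Pu=\Lambda e^{\Lambda f}\big(\Delta_Pf+\Lambda|(\nabla f)^P|^2\big).
\]
Along $\partial K$ we have $\Delta_Pf>0$ whenever $(\nabla f)^P=0$. By compactness, for $\Lambda$ large and $\eta>0$ small, $\Delta_Pu>0$ on $\{-\eta\leq u\leq0\}$ for all $2$-planes $P$. Let $\chi$ be a smooth convex function that is constant on $(-\infty,-\eta]$ and is the identity on $[-\eta/2,\infty)$. Then $\chi\circ u$ is a defining function of $K$ with $\Delta_P(\chi\circ u)\geq0$ on $K$. For $\mu>0$ and $|x_0|<1$, the function
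\[
\rho=\chi\circ u+\mu|x-x_0|^2
\]
therefore satisfies
\begin{equation}\label{eq_psh}
\Delta_P\rho>0\quad\text{on $K$, for all $2$-planes $P$.}
\end{equation}
Fix $\mu$ small. Then $0$ is a regular value of $\rho$, and letting $\mu$ decrease to zero gives a $2$-convex isotopy from $\{\rho\leq0\}\subset K$ to $K$. By Sard's theorem we can choose $x_0$ such that $2\mu x_0$ is a regular value of $\nabla(\chi\circ u+\mu|x|^2)$, and then $\rho$ is a Morse function. From now on we replace $K$ by $\{\rho\leq0\}$.

By \eqref{eq_psh}, every critical point in $K$ has index $0$ or $1$. Let $k$ be the number of minima and $\ell$ the number of saddles. Then $K$ has the asserted handle decomposition.

\subsection*{Step 2: Standard form at the critical points}
Take Euclidean coordinates centered at a critical point in which $H=\nabla^2\rho(0)$ is diagonal, with its smallest eigenvalue in the $z$-direction. Put
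\[
Q=\rho(0)+|y|^2+z^2\quad\text{at a minimum},\qquad Q=\rho(0)+|y|^2-\tfrac12z^2\quad\text{at a saddle}.
\]
Corresponding diagonal entries of $H$ and $\nabla^2Q$ have the same sign, so the matrices $H_s=(1-s)H+s\nabla^2Q$, $s\in[0,1]$, are invertible. They also have positive trace on every $2$-plane, as this holds for $s=0$ and $s=1$.

We now use the usual logarithmic cutoff. Fix a smooth function $\psi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $R>0$ let $\theta=\psi(\log|x|/\log R)$. Then $\theta=1$ for $|x|\leq R^2$, $\theta=0$ for $|x|\geq R$, and $|x||\nabla\theta|+|x|^2|\nabla^2\theta|\leq C/|\log R|$. Since $Q-\rho$ and its gradient vanish at $0$, the function $\tilde\rho=\rho+\theta(Q-\rho)$ satisfies
\[
\nabla\tilde\rho(x)=H_{\theta(x)}x+o(1)|x|,\qquad\nabla^2\tilde\rho(x)=H_{\theta(x)}+o(1),
\]
uniformly on $\{|x|\leq R\}$ as $R\to0$. Hence for small $R$ it is a defining function of $K$ that satisfies \eqref{eq_psh} and has the same critical points as $\rho$. We may thus assume that $\rho=Q$ near each critical point in $K$.

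Next we move all minima to the level $m=\min\rho$. Near each minimum we subtract $(\rho(0)-m)\zeta(|x|)$ from $\rho$, where $\zeta$ is a nonincreasing cutoff function, equal to $1$ near $0$ and supported where $\rho=Q$. This creates no critical points, and the affected level sets are still round spheres with outward gradient. We may lose \eqref{eq_psh}, but $\rho$ remains level $2$-convex on $K$, which is all we need.

Put $D_t=\{\rho\leq t\}$. Then $D_0=K$, and for $t$ slightly larger than $m$ the domain $D_t$ consists of $k$ round balls.

\subsection*{Step 3: Lowering the level}
We start from $[K]=[D_0,\emptyset]$. The theorem follows by applying the next claim finitely many times.

\begin{claim}
Let $m<a<b\leq0$ be regular values of $\rho$ with at most one critical value between them, and let $j$ be the number of saddles in $\{a<\rho<b\}$. If $(D_b,\gamma)$ is a configuration in which $\gamma$ consists of $i$ strings, then $[D_b,\gamma]=[D_a,\gamma']$ for some $\gamma'$ consisting of $i+j$ strings.
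\end{claim}

To prove this, consider the flow of $-\nabla\rho$, which near each of the $j$ saddles reads $\dot y=-2y$, $\dot z=z$. The trajectories converging to a given saddle meet the $n$-manifold $\partial D_b$ in an $(n-1)$-sphere. All trajectories that start on $\partial D_b$ away from these spheres cross the level $a$. By Remark \ref{rem_feet} we can assume that the feet of $\gamma$ avoid the spheres, and that $\gamma$ is a trajectory near each foot.

Replace $\gamma\cap D_b$ by the trajectories starting at the feet, followed to slightly below the level $a$. For each of the $j$ saddles, add the smooth arc formed by the saddle and the two trajectories leaving it along the $z$-axis, again followed to slightly below the level $a$. Distinct trajectories are disjoint, so the result is an embedded curve $\gamma'$. It consists of $i+j$ strings for $D_a$, and $[D_b,\gamma]=[D_b,\gamma']$ by Proposition \ref{prop_rules}(2).

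The family $(\rho-t,\gamma')_{t\in[a,b]}$ is admissible. Indeed, $\nabla\rho$ is tangent to $\gamma'$ throughout $D_b$, so (a) holds at the regular zeros, while (b) holds at the saddles by Step 2. Now \eqref{eq_inv} gives $[D_b,\gamma']=[D_a,\gamma']$. This proves the claim and the theorem.
\end{proof}

\section{Merging marbles and conclusion of the proof}\label{sec_merge}

It remains to remove the marbles. We begin with the case of a single string.

\begin{lemma}[Dumbbell]\label{lemma_dumbbell}
Let $(D,\sigma)$ be a marble graph with $k\geq2$ marbles and one string, which joins two different marbles. Then $[D,\sigma]=[D']$, where $D'$ consists of $k-1$ disjoint round balls.
\end{lemma}

\begin{proof}
We first show that $[D,\sigma]$ depends only on $k$. By Remark \ref{rem_feet} and Proposition \ref{prop_rules}(2), we can assume that $\sigma$ runs radially inside its two marbles and ends at their centers. We may then shrink all radii at will. So the class is determined by the arc $\sigma$ and the $k-2$ remaining centers, which are distinct points off $\sigma$. Any two such sets of data are joined by a smooth family, because an arc can be contracted along itself to a short straight segment, and the points can be moved freely in its connected complement. Balls of a small fixed radius around the endpoints and the other $k-2$ points turn this into a family of configurations, and Proposition \ref{prop_rules}(1) applies.

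It is therefore enough to treat one example. Let first $k=2$. Put $\sigma=\{0\}\times[-1,1]$ and
\[
f_t=(1-t)\Big(4|y|^2+(z^2-1)^2-\tfrac14\Big)+t\big(|y|^2+z^2-4\big),\qquad t\in[0,1].
\]
The eigenvalues of $\nabla^2f_0$ are $8,\ldots,8$ and $12z^2-4\geq-4$, so $\Delta_Pf_t>0$ for all $t$ and $P$. Since $z\,\partial_zf_t>0$ for $|z|>1$, all critical points of $f_t$ lie on $\sigma$. Also $f_t<0$ on $\partial\sigma$. Hence $(f_t,\sigma)$ is admissible, with (b) at the zeros on $\sigma$ and (a) at all other zeros. As $\{f_1\leq0\}$ is the ball $\bar B_2(0)$, which contains $\sigma$ in its interior, we obtain
\[
[\{f_0\leq0\},\sigma]=[\bar B_2(0),\sigma]=[\bar B_2(0)].
\]
The domain $\{f_0\leq0\}$ lies in $\{z^2\geq\frac12\}$, where $\nabla^2f_0$ is positive definite. So it consists of two strictly convex domains, which are joined by the string $\sigma$. Shrink each of them through strictly convex domains to a round ball inside it, for instance by Minkowski interpolation, and carry $\sigma$ along by an ambient isotopy. This gives the required example. For $k>2$, modify the $f_t$ far away so that their sublevel sets contain $k-2$ further balls, which stay fixed throughout.
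\end{proof}

\begin{theorem}[One marble]\label{thm_one}
Let $K$ be a nonempty connected $2$-convex domain. Then $[K]=[B,\gamma]$ for a marble graph with one marble $B$ and $g$ strings, where $\partial K$ is diffeomorphic to the connected sum of $g$ copies of $S^{n-1}\times S^1$ (to $S^n$ if $g=0$).
\end{theorem}

\begin{proof}
Take $(D,\gamma)$, $k$ and $\ell$ from Theorem \ref{thm_marble}, with $\gamma$ orthogonal to $\partial D$. The set $D\cup\gamma$ is the decreasing intersection of the compact connected sets \eqref{eq_G}, so it is connected. Thus, if $k\geq2$, some string joins two different marbles. Lemma \ref{lemma_dumbbell} and Proposition \ref{prop_rules}(3) then give a marble graph of the same class with $k-1$ marbles and $\ell-1$ strings. Repeating this, we arrive at one marble and $g=\ell-k+1$ strings. The handle decomposition shows that $K$ is diffeomorphic to a ball with $g$ orientable $1$-handles attached, so $\partial K$ is as stated.
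\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\Gamma\subset\R^{n+1}$ be an embedded circle. Taking $f=1$ in \eqref{eq_G}, we see that $[\emptyset,\Gamma]$ is the class of all sufficiently thin solid tubes around $\Gamma$. Their boundaries belong to $\M_n$, since the normal bundle of $\Gamma$ is orientable and hence trivial. By Proposition \ref{prop_rules}(1) this defines a map
\[
\Phi:\{\text{isotopy classes of unoriented embedded circles in }\R^{n+1}\}\to\pi_0(\M_n).
\]

We claim that $\Phi$ is surjective. Let $K$ be the domain bounded by an element of $\M_n$. Comparing first Betti numbers gives $g=1$ in Theorem \ref{thm_one}. So $[K]=[B,\sigma]$ with a single string $\sigma$ and, after a translation, $B=\bar B_R(0)$. By Remark \ref{rem_feet} we can assume that the two feet are antipodal and that $\sigma$ is radial near them. Replacing $\sigma\cap B$ by the diameter between the feet gives an embedded circle $\Gamma$ with $[K]=[B,\Gamma]$, by Proposition \ref{prop_rules}(2). The family
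\[
(|x|^2-t,\Gamma),\qquad t\in[-1,R^2],
\]
is admissible, since its only critical zero is the origin at $t=0$, where (b) holds. Hence $[K]=[B,\Gamma]=[\emptyset,\Gamma]$, which proves the claim. In particular, $K$ is a solid torus.

For $n\geq3$ all embedded circles are isotopic, so $\M_n$ is path-connected. For $n=2$ the knot class is constant on path components by Lemma \ref{lemma_knot}, and a thin tube around $\Gamma$ has the knot class of $\Gamma$. Thus the knot class is a left inverse of the surjective map $\Phi$, and both maps are bijections.
\end{proof}

\begin{remark}
The case $g=0$ of Theorem \ref{thm_one} says that every $2$-convex embedded sphere is $2$-convex isotopic to a round one. So the argument also reproves the main theorem of \cite{BHH1}.
\end{remark}

\end{document}
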